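\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\I{\mathrm{Id}}
\def\e{\mathbf{e}}
\def\f{\mathbf{f}}
\def\GL{\mathbf{GL}_+(2,\R)}
\def\U{\mathcal{U}}
\def\pr{\mathrm{pr}}

\begin{document}

\begin{center}
\large\bfseries Veech groups of Loch Ness monsters via helicoids
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Przytycki, Schmith\"usen and Valdez which classifies the Veech groups of tame flat surfaces and realizes them on the Loch Ness monster. A countable group without contracting elements is realized by gluing one helicoid for each of its elements. Neither buffer surfaces nor decorated surfaces are needed.
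\end{abstract}

\section{Introduction}

The differentials of the orientation preserving affine homeomorphisms of a flat surface form its \emph{Veech group}. Przytycki, Schmith\"usen and Valdez \cite{PSV} determined which groups arise from tame flat surfaces (Definition \ref{tame}). They also showed that, with one exception, all these groups already occur on the \emph{Loch Ness monster}, the orientable surface with infinite genus and one end. The purpose of this article is to give a simpler proof of their result.

\medskip
Let $\U\subset\GL$ be the set of matrices $g$ of operator norm $\|g\|<1$, and put
$$
P=\left\{\begin{pmatrix}1&t\\0&s\end{pmatrix}\colon t\in\R,\ s>0\right\},
\qquad P'=P\cup(-P).
$$
Finite sets are regarded as countable. The result has two parts.

\begin{theorem}[\cite{PSV}]
\label{classification}
The Veech group of a tame flat surface is
\begin{enumerate}
\item[(i)] countable and disjoint from $\U$, or
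\item[(ii)] a conjugate of $P$, or
\item[(iii)] a conjugate of $P'$, or
\item[(iv)] all of $\GL$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{PSV}]
\label{realization}
Every subgroup of $\GL$ of type (i), (ii) or (iii) is the Veech group of a tame Loch Ness monster.
\end{theorem}

The difficulty lies in realizing a countable group $G$. One glues affine copies of a surface along slits, following a Cayley graph of $G$. These copies may be arbitrarily distorted, so slits may come close together and singularities may accumulate. In \cite{PSV} this is prevented by a \emph{buffer surface}, made of two planes, inserted at each edge of the graph. Unwanted symmetries are excluded by a \emph{decorated surface} attached at each vertex. The later tame constructions known to us \cite{RV,R} are variants of this one, and the book \cite[Theorem 3.2.8]{DHV} refers to \cite{PSV} for the construction. Direct gluings without buffers appear in \cite[Theorem 3.2.1]{DHV} and in \cite{ARSVW}, which adapts \cite{APV}, but they do not ensure tameness.

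We show that a direct gluing is tame if it is performed on the \emph{helicoid}, the universal cover of the punctured plane. We put one slit on each of the sheets $n=1,2,\ldots$, over the point $(9n,9n^2)$. After a distortion by any matrix $g$, these slits remain at distance at least $\|g\|$ from each other (Lemmas \ref{distance} and \ref{monster}). This makes buffers unnecessary. Moreover, the directions at the centre of the helicoid form a line rather than a circle, so there is a first and a second saddle connection. This makes decorations unnecessary.

\medskip
From \cite{PSV} we keep the Cayley graph scheme, the idea of bounding $\|g\|$ by lengths in two independent directions, the way of proving one-endedness, and the use of saddle connections at a distinguished singularity to obtain rigidity. The examples for $P$ and $P'$ are also theirs. Our proof of Theorem \ref{classification} rearranges their ingredients (countability of holonomy vectors, horizontal half-planes, the Banach fixed point theorem) so that the fixed point theorem is needed only once and the surfaces without saddle connections need not be identified. No result of \cite{PSV} is assumed.

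\medskip
Section \ref{prel} fixes the terminology. In Section \ref{uncount} we determine the uncountable Veech groups, deduce Theorem \ref{classification}, and realize $P$ and $P'$ using a gluing lemma. In Section \ref{count} we apply the same lemma to helicoids and complete the proof of Theorem \ref{realization}.

\section{Preliminaries}
\label{prel}

We write $\e=(1,0)$, $\f=(0,1)$, and $|v|$ for the Euclidean length of $v\in\R^2$.

A \emph{flat surface} is a connected Riemann surface $S$ with a non-zero holomorphic $1$--form $\omega$. On the complement $S^\circ$ of the zeros, the local primitives of $\omega$ are charts which differ by translations. They define a path metric on $S^\circ$, whose completion $\widehat S$ contains $S$.

\begin{definition}
\label{tame}
The flat surface $S$ is \emph{tame} if near each point of $\widehat S\setminus S$ the space $\widehat S$ is isometric to the infinite cyclic branched cover of the plane near its branch point. The points of $\widehat S\setminus S^\circ$ are then called \emph{singularities}.
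\end{definition}

Thus a small ball around any point of $\widehat S$ is a ball around the apex of a cone of angle $2\pi k$, where $k\in\{1,2,\ldots,\infty\}$. A \emph{segment} is a non-constant compact straight path with interior in $S^\circ$. Its \emph{holonomy vector} is the integral of $\omega$ along it, viewed in $\R^2$. A \emph{saddle connection} is a segment with both ends at singularities. Since $\widehat S$ is complete, a straight path can be prolonged forever unless it reaches a singularity.

An \emph{affine homeomorphism} is a homeomorphism of $S$ which preserves $S^\circ$ and is affine in the charts. We always require it to preserve the orientation. Its differential is a constant matrix $g$, and these matrices form the \emph{Veech group} $G(S)\subset\GL$. Such a homeomorphism is $\|g\|$--Lipschitz and extends to $\widehat S$. It preserves cone angles, permutes saddle connections, and acts on their holonomy vectors by $g$.

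For $g\in\GL$, the \emph{affine copy} $S_g$ is the surface $S$ with all charts post-composed with $g$. If $S$ is tame, then so is $S_g$, because $g$ lifts to each of the above cones. We have $G(S_g)=gG(S)g^{-1}$.

\begin{lemma}
\label{contraction}
If a tame flat surface $S$ has a saddle connection, then $G(S)\cap\U=\emptyset$.
\end{lemma}

\begin{proof}
An affine homeomorphism with differential in $\U$ is a contraction of $\widehat S$. By the Banach fixed point theorem, its iterates move a given saddle connection into arbitrarily small balls around a fixed point. But a small enough ball contains no saddle connection.
\end{proof}

\section{Uncountable Veech groups}
\label{uncount}

Apart from the plane and the cylinders, all surfaces with uncountable Veech group will be covered, up to rotation, by the next statement.

\begin{proposition}
\label{horizontal}
Let $S$ be a tame flat surface which has a singularity and has no non-horizontal saddle connection. Then $P\subset G(S)$. If $S$ has a saddle connection, then $G(S)$ equals $P$ or $P'$.
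\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Every $x\in S^\circ$ is the endpoint of a segment issuing from a singularity.}

\medskip
Otherwise the exponential map of $S^\circ$ at $x$ is defined on the whole tangent plane. Then $S^\circ$ is complete by the Hopf--Rinow theorem, so there are no singularities.

\medskip\noindent
\textbf{Step 2.} \emph{The holonomy vectors of all such segments ending at $x$ have the same vertical component $h(x)$.}

\medskip
The non-horizontal directions at a singularity form open sectors of angle $\pi$. The rays of one sector never reach a singularity, so they sweep out an open upper or lower half-plane immersed in $S^\circ$.

Suppose that two segments $\sigma,\sigma'$ from singularities to $x$ have vertical components $y\neq y'$, say with $|y|\geq|y'|$. Then $y\neq0$, so $\sigma$ runs in one of these half-planes. Since $y-y'$ has the same sign as $y$, we can follow the whole of $\sigma'$ backwards from $x$ inside this half-plane, from height $y$ to height $y-y'$. Hence $\sigma'$ starts in $S^\circ$, which is a contradiction.

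\medskip\noindent
\textbf{Step 3.} \emph{The group $G(S)$ contains $P$.}

\medskip
Each $g\in P$ has the form $g(v)=v+v_2w$, where $v_2$ is the vertical component of $v$ and $w\in\R^2$ is fixed. Let $\varphi_g$ move each $x\in S^\circ$ along the straight path with holonomy vector $h(x)w$. This fixes the points with $h=0$. All other points lie in the half-planes of Step 2, and there the motion takes place inside the half-plane and is given by $g$. So $\varphi_g\colon S^\circ\to S^\circ$ is well defined, with inverse $\varphi_{g^{-1}}$.

By varying the endpoint of a segment from Step 1, we see that $h$ is locally the vertical coordinate of a chart. Hence $\varphi_g$ is affine with differential $g$. Since $h$ tends to $0$ at each singularity, $\varphi_g$ extends by fixing the singularities.

\medskip\noindent
\textbf{Step 4.} \emph{If $S$ has a saddle connection, then $G(S)\subset P'$.}

\medskip
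Every $g\in G(S)$ now satisfies $g\e=\lambda\e$ for some $\lambda\neq0$. Then $\lambda^{-1}g\in P\subset G(S)$, so $G(S)$ contains $\lambda\,\I$ and its inverse. Lemma \ref{contraction} gives $\lambda=\pm1$, that is, $g\in P'$. As $[P':P]=2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $S$ has no singularities, then it is complete, so $S=\R^2/\Lambda$ for a discrete group of translations $\Lambda$, and $G(S)$ is the stabilizer of $\Lambda$ in $\GL$. For $\Lambda$ of rank $0$, $1$, $2$ this is, respectively, $\GL$, a conjugate of $P'$, and a conjugate of $\mathbf{SL}(2,\Z)$. The last group is of type (i), since a matrix of determinant $1$ has norm at least $1$.

If $S$ has a singularity but no saddle connection, then Proposition \ref{horizontal} applies to every affine copy of $S$. So $G(S)$ contains all conjugates of $P$. These include the elementary matrices and all $\mathrm{diag}(1,s)$ with $s>0$, whence $G(S)=\GL$.

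If $S$ has saddle connections and they are all parallel, then we rotate them to be horizontal, and Proposition \ref{horizontal} gives (ii) or (iii).

Finally, suppose that the set $V$ of holonomy vectors of saddle connections contains a basis of $\R^2$. The singularities form a discrete subset of the separable space $\widehat S$, and $\pi_1(S^\circ)$ is countable. So the arcs in $S^\circ$ joining singularities fall into countably many homotopy classes, and $V$ is countable. An element of $G(S)$ is determined by the images in $V$ of the two basis vectors. Thus $G(S)$ is countable, and Lemma \ref{contraction} gives (i).
\end{proof}

All our examples are produced by the following standard surgery, for which we use the terms of \cite{PSV}.

\begin{definition}
A \emph{mark} is an oriented embedded segment contained in $S^\circ$, and its \emph{slope} is its holonomy vector. To \emph{reglue} two disjoint marks of equal slope, on the same surface or on different ones, we cut along both and glue the left side of each to the right side of the other by a translation. We call the image of the cuts a \emph{seam}. The ends of the marks become two singularities of angle $4\pi$.
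\end{definition}

\begin{lemma}
\label{gluing}
Let $(X_i)$ be a non-empty countable family of one-ended tame flat surfaces, each with infinitely many marks. Suppose that the set of all marks is divided into pairs of equal slope, and that
\begin{enumerate}
\item[(a)] any two marks on the same $X_i$ are at distance at least $1$,
\item[(b)] for $i\neq j$, infinitely many pairs have one mark on $X_i$ and the other on $X_j$.
\end{enumerate}
Then regluing all pairs yields a tame Loch Ness monster $S$. Its singularities are those of the $X_i$ and the ends of the marks.
\end{lemma}

\begin{proof}
By (a) the marks are locally finite, so $S$ is a surface. Removing a locally finite family of disjoint compact segments does not disconnect a surface without boundary, so $S$ is connected by (b).

\medskip\noindent
\emph{Tameness.} A path between two different seams contains a subpath joining two different marks within one $X_i$, so it has length at least $1$. Hence an open ball of radius $\frac12$ in $S$ meets at most one seam. It is therefore also a ball in a surface obtained from the $X_i$ by regluing at most one pair. That surface is tame, since the $X_i$ were changed only in a compact set. On the concentric ball of radius $\frac14$ the two metrics agree, and hence so do the completions. As every point of $\widehat S$ lies within $\frac18$ of a point of $S$, the surface $S$ is tame, with the stated singularities.

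\medskip\noindent
\emph{One end.} Every compact subset of $S$ lies in a compact set $K$ consisting of all points that come from compact sets $K_i\subset X_i$, almost all empty. Enlarge each $K_i$, and with it $K$, by adding first the marks that it meets and then the relatively compact components of its complement. Now each mark on $X_i$ is contained in $K_i$ or disjoint from it, and $X_i\setminus K_i$ is connected because $X_i$ has one end. So the complement $U_i$ of the marks in $X_i\setminus K_i$ is connected. By (b), any two of the $U_i$ are adjacent along a seam disjoint from $K$. Their union is dense in $S\setminus K$, which is thus connected.

\medskip\noindent
\emph{Infinite genus.} Choose $k$ pairs, and surround one mark from each of them by a simple closed curve close to that mark. The part of each $X_i$ outside the curves and the marks is connected. By (b), these outer parts are joined to each other across the remaining seams. The inside of each curve is joined to an outer part across its own seam. So these $k$ disjoint curves together do not separate $S$, and $k$ is arbitrary.
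\end{proof}

\begin{lemma}
\label{examples}
Every conjugate of $P$ or $P'$ is the Veech group of a tame Loch Ness monster.
\end{lemma}

\begin{proof}
By passing to affine copies, it suffices to realize $P$ and $P'$. Let $I$ be $\Z$ or $\{1,2,\ldots\}$. On each of two planes draw the marks from $(2n-1)\e$ to $2n\e$, for $n\in I$, and reglue the two copies of each mark. By Lemma \ref{gluing} we obtain a tame Loch Ness monster $S$. It is a double cover of the plane, branched over points of the horizontal axis, so its saddle connections are horizontal. By Proposition \ref{horizontal}, $G(S)$ is $P$ or $P'$.

If $I=\Z$, then the map $x\mapsto\e-x$ on both planes induces an affine homeomorphism of $S$, so $G(S)=P'$. In the other case, a saddle connection with holonomy vector $\e$ issues from every singularity, but none with holonomy vector $-\e$ issues from the leftmost one. So $-\I\notin G(S)$ and $G(S)=P$.
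\end{proof}

\section{Countable Veech groups}
\label{count}

It remains to realize the groups of type (i).

\begin{proposition}
\label{main}
Let $G\subset\GL$ be a countable subgroup with $G\cap\U=\emptyset$. Then there is a tame Loch Ness monster whose group of affine homeomorphisms is mapped isomorphically onto $G$ by the differential.
\end{proposition}

We first find points of the helicoid which stay apart in all its affine copies. We then attach short marks to these points and glue together the copies indexed by $G$.

\begin{definition}
The \emph{helicoid} is the flat surface $H=\{(r,\theta)\colon r>0,\ \theta\in\R\}$ with charts given by $\pr(r,\theta)=(r\cos\theta,r\sin\theta)$. Each affine copy $H_g$ is tame and homeomorphic to the plane. It has a single singularity $O_g$, of infinite angle. For $n\geq1$ let
$$v_n=(9n,9n^2),$$
and let $p_n\in H$ be the point over $v_n$ in the sector $Q_n=\{2\pi n<\theta<2\pi n+\frac\pi2\}$.
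\end{definition}

\begin{lemma}
\label{distance}
For all $g\in\GL$ and $n<k$, the distance between $p_n$ and $p_k$ in $H_g$ is at least $3\|g\|$.
\end{lemma}

\begin{proof}
A path from $p_n$ to $p_k$ passes through a point with $\theta=\theta(p_n)+\pi$, which lies over $-cv_n$ for some $c>0$. Projecting by $g\circ\pr$, we see that the length of the path in $H_g$ is at least
$$(1+c)|gv_n|+|gv_k+c\,gv_n|\ \geq\ |gv_n|+|gv_k|=:d.$$
On the other hand, the identities
$$(k-n)\f=\frac{v_k}{9k}-\frac{v_n}{9n},\qquad \e=\frac{v_n}{9n}-n\f$$
give first $|g\f|\leq\frac d{9n}$ and then $|g\e|\leq\frac{2d}9$. Hence $\|g\|\leq|g\e|+|g\f|\leq\frac d3$.
\end{proof}

\begin{construction}
\label{construction}
Let $a_1,a_2,\ldots$ be a sequence in $G$ in which every element of $G$ occurs infinitely often. For each $k$ let $u_k$ be a positive multiple of $v_1$ so short that $|u_k|\leq1$ and $|a_ku_k|\leq1$. Let $m_n$ be the mark on $H$ which starts at $p_n$ and has slope
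$$u_k\ \text{ if } n=2k-1,\qquad a_ku_k\ \text{ if } n=2k.$$
Both coordinates of $v_n$ exceed $1$, so $m_n\subset Q_n$.

Take the disjoint union of the $H_g$ over $g\in G$. For all $g\in G$ and $k\geq1$ reglue
$$m_{2k}\subset H_g\qquad\text{with}\qquad m_{2k-1}\subset H_{ga_k}.$$
Both of these marks have slope $ga_ku_k$, and every mark is used exactly once. Call the result $S$.

For $b\in G$, the maps $H_g\to H_{bg}$ given by the identity of $H$ have differential $b$ and respect the regluing. They define an action of $G$ on $S$ by affine homeomorphisms $\overline b$, with $\overline b(O_g)=O_{bg}$.
\end{construction}

\begin{lemma}
\label{monster}
The surface $S$ is a tame Loch Ness monster. Its infinite angle singularities are exactly the points $O_g$, for $g\in G$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{gluing}. Every mark on $H_g$ has length at most $\|g\|$. By Lemma \ref{distance}, any two of them are at distance at least $3\|g\|-2\|g\|=\|g\|$. This is at least $1$ since $g\notin\U$, which proves (a). Condition (b) holds because $H_g$ is joined to $H_{g'}$ for every $k$ with $a_k=g^{-1}g'$.
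\end{proof}

\begin{lemma}
\label{rigid}
The maps $\overline b$, for $b\in G$, are the only affine homeomorphisms of $S$.
\end{lemma}

\begin{proof}
An affine homeomorphism $\varphi$ permutes the infinite angle singularities. After composing it with some $\overline b$, we may assume that it fixes $O=O_{\I}$, and we must show that it is the identity.

The directions at $O$ are parametrized by $\theta\in\R$. Since $\varphi$ preserves the orientation, it acts on them by an increasing bijection. This bijection preserves the set $\Theta\subset\R$ of directions of saddle connections issuing from $O$.

A ray from $O$ which misses all marks on $H_{\I}$ never reaches a singularity. Recall that $m_n\subset Q_n$, and note that $m_1$ lies on a single ray from $O$, by the choice of $u_1$. So $\Theta$ has the smallest element $\theta(p_1)$, and the corresponding saddle connection has holonomy vector $v_1=(9,9)$. It also has a second smallest element, namely the minimum of $\theta$ on $m_2$, because the ray in this direction first meets $m_2$ at an endpoint. The holonomy vector of this second saddle connection lies within distance $1$ of $v_2=(18,36)$, so it is not parallel to $v_1$.

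An increasing bijection of $\Theta$ fixes its two smallest elements. Thus $\varphi$ preserves both saddle connections, and its differential fixes two independent vectors. So the differential is $\I$, and $\varphi$ is the identity near the interior of the first saddle connection. Since $S^\circ$ is connected, $\varphi$ is the identity.
\end{proof}

Lemmas \ref{monster} and \ref{rigid} prove Proposition \ref{main}. Together with Lemma \ref{examples}, this completes the proof of Theorem \ref{realization}.

\begin{remark}
Our surface has infinite angle singularities. Theorem \ref{realization} allows them, but the surfaces built in \cite{PSV} have none. To obtain this extra property, one can replace $H$ by the following surface $W$, at the price of simple substitutes for the buffers and the decoration.

In a plane $A$ consider the rays $R_{-1}=(-\infty,-1]\f$ and $R_n=6n\e+[0,\infty)\f$, for $n\geq0$. For each $n\neq0$, cut $A$ and a new plane $B_n$ along $R_n$ and glue them crosswise. Along $R_0$ insert two new planes cyclically, so that the origin becomes the only singularity $O$ of angle $6\pi$. The resulting surface $W$ is complete, since the rays are uniformly separated. It is homeomorphic to the plane, since each cut of $A$ is filled with a topological half-plane.

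For $n\geq1$ let $p_n$ be the point $6n\e-6\f$ of $B_n$. A path in $W_g$ from $p_n$ to another $p_k$ has length at least $6|g\e|$, by projection to the plane, and at least $6|g\f|$, since it must reach $R_n$. So its length is at least $3\|g\|$, as in Lemma \ref{distance}. With the same slopes and the same pairing as in Construction \ref{construction}, we therefore get a tame Loch Ness monster with an affine action of $G$. All its cone angles are finite, and the translates of $O$ are its only singularities of angle $6\pi$.

Exactly two saddle connections issue from $O$, with holonomy vectors $6\e$ and $-\f$. Indeed, the other rays from $O$ either cross no cut, or enter the upper half of $B_1$ and stay there. A matrix of positive determinant which permutes these two vectors is $\I$. Hence Lemma \ref{rigid} holds for this surface as well.
\end{remark}

\begin{thebibliography}{ARSVW23}

\bibitem[APV21]{APV}
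T.~Aougab, P.~Patel and N.~G.~Vlamis,
\emph{Isometry groups of infinite-genus hyperbolic surfaces},
Math. Ann. \textbf{381} (2021), 459--498.

\bibitem[ARSVW23]{ARSVW}
M.~Artigiani, A.~Randecker, C.~Sadanand, F.~Valdez and G.~Weitze-Schmith\"usen,
\emph{Realizing groups as symmetries of infinite translation surfaces} (2023),
arXiv:2311.00158.

\bibitem[DHV24]{DHV}
V.~Delecroix, P.~Hubert and F.~Valdez,
\emph{Infinite translation surfaces in the wild} (2024),
arXiv:2403.05424.

\bibitem[PSV11]{PSV}
P.~Przytycki, G.~Schmith\"usen and F.~Valdez,
\emph{Veech groups of Loch Ness monsters},
Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), no.~2, 673--687.

\bibitem[Ram19]{R}
C.~Ram\'irez Maluendas,
\emph{On the ends of groups and the Veech groups of infinite-genus surfaces} (2019),
arXiv:1905.02002.

\bibitem[RV17]{RV}
C.~Ram\'irez Maluendas and F.~Valdez,
\emph{Veech groups of infinite-genus surfaces},
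Algebr. Geom. Topol. \textbf{17} (2017), no.~1, 529--560.

\end{thebibliography}

\end{document}
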